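# Two counting methods of the holographic complexity at finite time and without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** The action of a Wheeler-DeWitt patch can be counted by approximating its null boundaries with non-null ones (Brown *et al.*) or by using null boundary terms (Lehner *et al.*). Jiang and Ge showed that the two methods give the same late-time growth rate for stationary black holes in higher curvature gravity. We compare them at all times, with no symmetry. An exact identity shows that they differ by an explicit functional of the Dirichlet data. After this functional is subtracted, the first method converges to the second, counterterm included, however the null limit is approached. The limit contains two surface terms that are missing from the known null action of F(Riemann) gravity and that the variational principle requires. Without the subtraction, the limit is free of power divergences on all null boundaries only in F(R) gravity, and we find exactly when it exists on a totally geodesic boundary. For stationary black holes, both methods give the leading late-time correction $(\kappa\tau/2\pi)\,dS/d\tau$, where $S$ is the Wald entropy of a joint. In Einstein gravity the null energy condition fixes its sign.

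## I. Introduction

Holographic complexity relates the growth of a black hole interior to the difficulty of preparing the dual state. The volume conjecture measures this growth by a maximal slice [1]. The "complexity equals action" (CA) conjecture [2] uses the action of the Wheeler-DeWitt (WDW) patch instead,

$$\mathcal C=\frac{I_{\rm WDW}}{\pi\hbar}.\tag{1}$$

The patch has null boundaries, where the Gibbons-Hawking-York (GHY) term is undefined. Brown *et al.* (BRSSZ) [2] treated a null segment as a limit of non-null ones. Lehner *et al.* (LMPS) [3] introduced null surface terms, joint terms and a counterterm. For F(Riemann) gravity, the GHY term was found by Deruelle *et al.* [4], and the corner and null terms were proposed by Jiang and Zhang [5].

Jiang and Ge [6] proved that the two methods give the same late-time growth rate in these theories. Their argument uses a stationary background, a nondegenerate Killing horizon, and one particular family of spacelike surfaces approaching it.

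Beyond this setting, the null limit has been studied in Einstein gravity. Parattu *et al.* [7] obtained it for the surface term. Belin *et al.* [8, Appendix D] included the joints and found a logarithmic divergence. After their subtraction, the joint term still differs from that of LMPS.

The approach to the late-time rate is known in symmetric examples. These include static black holes in Einstein [9] and Lovelock [10] gravity, where the rate overshoots its limit, and the rotating BTZ black hole [11].

In this paper we obtain three results.

1. The two methods agree at all times, in any spacetime and for any F(Riemann) theory, up to an explicit functional of the Dirichlet data (Theorem 1).
2. We determine when this functional can be ignored (Theorem 2). The result of [6] follows as a special case, and extends to all smooth regulators and to degenerate horizons.
3. For stationary black holes with smooth light sheets, we find the leading correction to the late-time rate (Theorem 3). In Einstein gravity we also find its sign, without assuming spherical symmetry.

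Section II compares the two methods on a general boundary. Section III treats the growth rate of stationary black holes. Section IV concludes.

## II. Complexity at finite time

### A. The two methods on a general segment

The spacetime is smooth and has dimension at least three. Let $E^{abcd}=\partial\mathcal L/\partial R_{abcd}$. Unless stated otherwise, we use only that $E$ is a smooth tensor with the symmetries of the Riemann tensor. In Einstein gravity, $E^{abcd}=(g^{ac}g^{bd}-g^{ad}g^{bc})/32\pi G$.

A *segment* $\Sigma$ is a piece of boundary foliated by closed spacelike cuts $C_\lambda$, $\lambda_1\le\lambda\le\lambda_2$. It carries a null normal $l^a$ to the cuts that is transverse to $\Sigma$ and points out of the region. Let $T^a$ be tangent to $\Sigma$ and orthogonal to the cuts, with $T(\lambda)=1$. We orient $\lambda$ and scale $l$ so that $T\cdot l=-1$.

In coordinates $y^A$ dragged along $T$, with $e_A=\partial_A$, the induced metric is

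$$h=q\,d\lambda^2+\gamma_{AB}\,dy^Ady^B,\qquad q=T\cdot T.\tag{2}$$

The segment is spacelike, null or timelike according as $q>0$, $q=0$ or $q<0$. Define

$$k=T+\tfrac12 q\,l,\qquad \nu=T+q\,l.\tag{3}$$

Then $k$ is the other null normal of the cuts, with $k\cdot l=-1$. The vector $\nu$ is normal to $\Sigma$, with $\nu\cdot\nu=-q$ and $\nu\cdot l=-1$. On a null segment, $k=\nu=T$ is the generator.

The tensor

$$P^{ab}=E^{acbd}\nu_c\nu_d\tag{4}$$

is tangent to $\Sigma$. Since $l_a$ pulls back to $-d\lambda$, we have $4P^{\lambda\lambda}=4E(l,k,l,k)\equiv\hat\Psi$. The Wald entropy of a cut is $S=-2\pi\int\hat\Psi\,d\sigma$, where $d\sigma$ is the area element. We also need

$$B_{AB}=\tfrac12\partial_\lambda\gamma_{AB},\qquad \Theta=\gamma^{AB}B_{AB},\qquad Z=P^{AB}B_{AB},\tag{5}$$

$$W=\hat\Psi\,\partial_\lambda+8P^{\lambda A}\partial_A,\qquad \mathcal D=\frac{1}{\sqrt\gamma}\,\partial_a\big(\sqrt\gamma\,W^a\big).\tag{6}$$

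Let $Y_{ab}$ be the pullback of $\nabla_{(a}l_{b)}$. Its components include $Y_{\lambda\lambda}=-l\cdot\nabla_TT\equiv\kappa$ and $Y_{\lambda A}=-l\cdot\nabla_AT\equiv\omega_A$.

We write $\int_\Sigma f$ for $\int f\,d\lambda\,d\sigma$, and $[f]$ for $\int_{C_{\lambda_2}}f\,d\sigma-\int_{C_{\lambda_1}}f\,d\sigma$. The divergence theorem then reads

$$\int_\Sigma\big(W(\phi)+\mathcal D\phi\big)=[\hat\Psi\phi].\tag{7}$$

The corner terms of [3, 5, 12] are additive, so each can be split between the two segments that meet at a joint. For this purpose choose a unit timelike normal $u$ to each joint. It drops out of the sum.

**The BRSSZ method** uses non-null segments only. Let $n$ be the outward unit normal, $K_{ab}$ the extrinsic curvature, and $\Psi^{ab}=E^{acbd}n_cn_d$. A segment contributes its GHY term and its share of the corner terms,

$$I_{\rm B}[\Sigma]=4\int\Psi^{ab}K_{ab}\,d\Sigma-[\hat\Psi\beta],\qquad \beta=\ln\frac{|n\cdot l|}{|u\cdot l|}.\tag{8}$$

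The Dirichlet data of this variational problem are $h_{ab}$ and $\Psi^{ab}$ [4, 5].

**The LMPS method** assigns an action directly to a null segment. We take

$$I_0[\Sigma]=\int_\Sigma\Big(\hat\Psi\kappa+8P^{\lambda A}\omega_A+4P^{AB}Y_{AB}\Big)-\big[\hat\Psi\ln|k\cdot u|\big],\tag{9}$$

$$I_{\rm L}[\Sigma]=I_0[\Sigma]+\int_\Sigma\mathcal D\,\ln\big(L_{\rm ct}|\Theta|\big),\tag{10}$$

where $L_{\rm ct}$ is the counterterm length. The integrand in (9) is $4P^{ab}Y_{ab}$. Two null segments ending at a joint give the usual term $-\int\hat\Psi\ln|k\cdot k'/2|\,d\sigma$. Formulas (9) and (10) make sense for every sign of $q$.

Suppose that $P^{\lambda A}=P^{AB}=0$ on a null segment. Then (10) is the action of [3, 5], up to the orientation convention for $k$. This is always so in Einstein and F(R) gravity.

In general, the two extra terms in (9) are forced by the variational principle. Treat $E$ as an auxiliary field, as in [4, 5], and consider a variation with $\delta g=\delta E=0$ on $\Sigma$. Then

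$$\nabla_b\delta g_{ad}=-\nu_b\,j_{ad},\qquad \delta Y_{ab}=\tfrac12 j_{ab},$$

with $j$ an arbitrary symmetric tensor. The outward surface element is $-\nu_c\,d\lambda\,d\sigma$. The bulk action therefore produces the boundary term

$$-\int_\Sigma 2E^{abcd}\nu_c\nabla_b\delta g_{ad}=-2\int_\Sigma P^{ab}j_{ab}=-\delta\int_\Sigma 4P^{ab}Y_{ab}.\tag{11}$$

This is cancelled by (9). It is cancelled by $\hat\Psi\kappa$ alone only if $P^{\lambda A}=P^{AB}=0$. The same three structures appear in the null boundary variation of Lovelock gravity derived by Chakraborty and Parattu [13].

### B. Showing the equivalence at all times

**Theorem 1.** *On every non-null segment with $\Theta\neq0$,*

$$I_{\rm B}[\Sigma]=I_{\rm L}[\Sigma]+\Delta[\Sigma],\qquad \Delta[\Sigma]=\int_\Sigma\left(\frac{4Z}{q}-\mathcal D\,\ln\frac{2L_{\rm ct}|\Theta|}{\sqrt{|q|}}\right).\tag{12}$$

*The functional $\Delta$ depends only on $h_{ab}$, $\Psi^{ab}$ and the foliation.*

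*Let $\mathcal W$ be a compact region bounded by finitely many null and non-null segments, with $\Theta\ne0$ on the null ones. Let $\mathcal W_\epsilon$ be regions bounded by non-null segments whose embeddings converge in $C^2$ to those of $\mathcal W$. Then the total actions satisfy*

$$\lim_{\epsilon\to0}\Big(I_{\rm BRSSZ}(\mathcal W_\epsilon)-\sum\Delta[\Sigma_\epsilon]\Big)=I_{\rm LMPS}(\mathcal W),\tag{13}$$

*where the sum runs over the segments that become null. If the regions depend on time and the time derivatives of the embeddings also converge in $C^2$, then (13) holds for the growth rates too.*

*Proof.* The outward unit normal is $n=\sqrt{|q|}\,\nu/q$. Hence $\Psi^{ab}=P^{ab}/|q|$, and with $d\Sigma=\sqrt{|q|}\,d\lambda\,d\sigma$ we get

$$4\Psi^{ab}K_{ab}\,d\Sigma=\frac4q\,P^{ab}\nabla_a\nu_b\,d\lambda\,d\sigma.\tag{14}$$

By (3), the pullback of $\nabla_{(a}\nu_{b)}$ is

$$qY_{ab}+\tfrac12\pounds_Th_{ab}+l_{(a}\partial_{b)}q.\tag{15}$$

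This is a special case of Mars's formula for hypersurfaces of any causal type [14, Eq. (30)]. The last two terms of (15) together have $\lambda\lambda$, $\lambda A$ and $AB$ components

$$-\tfrac12\partial_\lambda q,\qquad -\tfrac12\partial_Aq,\qquad B_{AB}.$$

Put $\phi=\ln(\sqrt{|q|}/2)$. Then (14) becomes

$$4\Psi^{ab}K_{ab}\,d\Sigma=\Big(4P^{ab}Y_{ab}-W(\phi)+\frac{4Z}{q}\Big)d\lambda\,d\sigma.\tag{16}$$

At an end cut, $|n\cdot l|=|q|^{-1/2}$ and $|k\cdot u|\,|l\cdot u|=\tfrac12$. Therefore $\beta=\ln|k\cdot u|-\phi$. Inserting this and (16) in (8), and using (7), gives

$$I_{\rm B}[\Sigma]=I_0[\Sigma]+\int_\Sigma\left(\frac{4Z}{q}+\mathcal D\,\ln\frac{\sqrt{|q|}}{2}\right).\tag{17}$$

This step does not need $\Theta\ne0$. Adding and subtracting the counterterm gives (12).

The quantities $q$ and $\gamma_{AB}$ are components of $h$, and $P^{ab}=|q|\Psi^{ab}$. Thus $\Delta$ contains only the Dirichlet data and their derivatives along $\Sigma$.

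No inverse power or logarithm of $q$ occurs in (9) or (10). Their integrands are smooth functions of the embedding and its first two derivatives, as long as the cuts are spacelike, $l$ is transverse and $\Theta\ne0$. So $I_{\rm L}$ is continuous under $C^2$ convergence, including at $q=0$. The bulk term and the terms on segments that stay non-null are also continuous. This proves (13).

The time derivative of each of these terms is a continuous function of the embeddings and their time derivatives in $C^2$. This proves the last claim. ∎

Subtracting $\Delta$ does not change the Dirichlet problem. The two methods therefore count the same action at every time, up to a renormalization of the boundary term. The approximating segments may be spacelike or timelike, and may become null at different rates at different points.

In Einstein gravity, $P^{\lambda A}=0$ and $P^{AB}=-q\gamma^{AB}/32\pi G$, so

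$$\Delta=-\frac1{8\pi G}\int_\Sigma\Theta\left(1-\ln\frac{2L_{\rm ct}|\Theta|}{\sqrt{|q|}}\right).\tag{18}$$

This vanishes when $|q|=(2L_{\rm ct}\Theta/e)^2$. For such a regulator no subtraction is needed, and the LMPS length $L_{\rm ct}$ is the regulator scale.

### C. The null limit without subtraction

A *regulator* of a null segment $N$ is a smooth family of segments $\Sigma_\epsilon$, $\epsilon\ge 0$, with $\Sigma_0=N$ and $q=\epsilon p+O(\epsilon^2)$, where $p$ vanishes nowhere.

**Theorem 2.**

*(a) If $I_{\rm B}[\Sigma_\epsilon]$ has a finite limit that is the same for all regulators, then $P^{AB}=0$ and $\mathcal D=0$ on $N$.*

*(b) If $N$ is totally geodesic, that is $B_{AB}=0$, these conditions are also sufficient. The limit is then $I_0[N]$.*

*(c) The conditions of (b) hold, together with $P^{\lambda A}=0$, on a bifurcate Killing horizon whenever $E$ is invariant under the Killing flow. For smooth $\mathcal L=F({\rm Riemann})$ they hold on every Killing horizon of constant surface gravity, including zero.*

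*(d) In a given spacetime, $I_{\rm B}[\Sigma_\epsilon]$ has no $1/\epsilon$ divergence for any null segment and any regulator if and only if $E^{abcd}\propto g^{ac}g^{bd}-g^{ad}g^{bc}$. An F(Riemann) theory has this property for all metrics if and only if $F$ depends only on the scalar curvature.*

*Proof.* (a) Displace $N$ by the exponential map along $\epsilon f l$, for a function $f$ on $N$. Then

$$p=2k\cdot\nabla_k(fl)=-2(\partial_\lambda f-\kappa f).\tag{19}$$

Every positive function $p$ arises in this way. Also, $p$ is unchanged if we add to $f$ a solution $\eta$ of $\partial_\lambda\eta=\kappa\eta$. Such a solution can be prescribed freely on any one cut.

By (17),

$$I_{\rm B}[\Sigma_\epsilon]=\frac4\epsilon\int_N\frac Zp+O(|\ln\epsilon|).\tag{20}$$

Finiteness for all positive $p$ forces $Z=0$ on $N$. Hence $Z=\epsilon Z_1[f]+O(\epsilon^2)$ on $\Sigma_\epsilon$, where $Z_1$ is a linear differential operator, and

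$$I_{\rm B}[\Sigma_\epsilon]=I_0[N]+\int_N\left(\frac{4Z_1[f]}{p}+\mathcal D\,\ln\frac{\sqrt{\epsilon p}}2\right)+o(1).\tag{21}$$

Second derivatives of the embedding enter $Z$ only through $B_{AB}=-T\cdot\nabla_Ae_B$. The variation of this tensor is $\partial_A\partial_Bf$ plus terms of lower order. Eliminating $\partial_\lambda f$ with (19), we find

$$Z_1[f]=P^{AB}\partial_A\partial_Bf+c_1^A\partial_Af+c_2f+c_3\,p,\tag{22}$$

with coefficients independent of $f$.

Now compare the regulators $f$ and $f+\eta$. Equality of their limits gives $\int_NZ_1[\eta]/p=0$ for all positive $p$, so $Z_1[\eta]=0$. Since $\eta$ is arbitrary on any one cut, $P^{AB}$, $c_1^A$ and $c_2$ all vanish.

It follows that $Z_1[f]/p=c_3$ does not depend on the regulator. Comparing two functions $p$ and $p'$ in (21) gives $\int_N\mathcal D\ln(p/p')=0$. Hence $\mathcal D=0$.

(b) On $\Sigma_\epsilon$, each of $P^{AB}$, $B_{AB}$ and $\mathcal D$ is $O(\epsilon)$. So $Z/q=O(\epsilon)$, and the integral in (17) is $O(\epsilon|\ln\epsilon|)$.

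(c) A Killing horizon is totally geodesic. Let $\chi$ be its Killing field, and first use cuts that are dragged along $\chi$.

In the bifurcate case, $E(e_A,\chi,e_B,\chi)$ and $E(l,\chi,e_A,\chi)$ are constant along each generator. Toward the bifurcation surface, $\chi$ vanishes linearly in an affine parameter, $l$ grows like the inverse of that parameter, and $e_A$ stays bounded. Both quantities tend to zero, so both vanish.

In the F(Riemann) case, write $\nabla_X\chi=\omega(X)\chi$ for $X$ tangent to the horizon. For tangent $X$ and $X'$,

$$R(X,X')\chi=d\omega(X,X')\,\chi,\qquad d\omega(\chi,\cdot)=\pounds_\chi\omega-d\kappa=0.$$

Thus $R_{kAkB}$, $R_{kABC}$ and $R_{klkA}$ vanish. These are all the components of positive boost weight.

Apply the boost that multiplies components of weight $w$ by $s^w$, and let $s\to\infty$. The Riemann tensor converges. Since $E$ is a continuous Lorentz-equivariant function of it, $E$ stays bounded. So $E$ has no components of positive weight either.

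In both cases $P^{ab}=\tfrac14\hat\Psi k^ak^b$. This shows that $\hat\Psi$ does not depend on the choice of cuts. It is then invariant under $\chi$, and $\mathcal D=0$ for every foliation.

(d) By (20), the $1/\epsilon$ term is absent for all regulators exactly when $P^{AB}B_{AB}=0$. At any point and for any null direction, we can prescribe $B_{AB}$ freely by sending light rays from a small closed spacelike surface. The condition is therefore

$$E(v,k,v,k)=0\quad\text{for all null }k\text{ and all }v\perp k.$$

The curvature tensors with this property form a subspace invariant under the full Lorentz group. The scalar, trace-free Ricci and Weyl parts are inequivalent irreducible representations, so the subspace is a sum of some of them. It contains the scalar part. It excludes the trace-free Ricci part, because tracing over $v$ gives the $kk$ component of the Ricci contraction of $E$. It excludes the Weyl part, because a type N Weyl tensor violates the condition. Only the scalar part remains.

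If this holds for every value of the curvature, then $F$ is constant in all directions that keep the scalar curvature fixed. ∎

On a Killing horizon with the Killing parameter, (b) and (c) give the surface term $\int\hat\Psi\kappa$. This is the result of [6], now for every regulator and with degenerate horizons allowed.

## III. The action growth rate for stationary black holes

### A. Setup

Let the fields be invariant under a Killing field $\chi$. Assume that $\chi$ has a bifurcate horizon with compact bifurcation surface and surface gravity $\kappa_+>0$. In Kruskal coordinates near the horizon, the flow acts as

$$(U,V,y)\mapsto(e^{-\kappa_+t}U,\;e^{\kappa_+t}V,\;y).$$

The patch is bounded by invariant cut-off surfaces and four sheets. We fix the two right sheets and move the two left ones by the flow through $t=-\tau$, where $\tau=t_L+t_R$.

We treat both methods at once. Each sheet is either null with $\Theta\neq0$ and counted by $I_{\rm L}$, or non-null and counted by $I_{\rm B}$ with no subtraction. We make two assumptions.

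1. The past sheets are smooth and cross the horizon. Near it, the right and left sheets at $\tau=0$ are graphs
$$U=-a(V,y),\qquad V=-b(U,y),\qquad a,b>0.\tag{23}$$
At late times they meet in a single joint $J_+$.

2. The future sheets are smooth and either end on an invariant spacelike cut-off near the singularity, or meet in a joint $J_-$. In the second case, $J_-$ approaches a bifurcate inner horizon whose surface gravity has magnitude $\kappa_->0$. The sheets have the form (23) in its Kruskal coordinates. If the two horizon Killing fields differ by a rotation, the fields, sheets and cut-offs are invariant under that rotation.

These assumptions say that no caustic forms before the sheets reach the horizons. For the light sheets of Kerr-AdS, see [11, 15]. At late times we foliate each sheet near the horizon by the successive joints. The proof below shows that this foliation is smooth.

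### B. Late-time action growth rate

**Theorem 3.** *Let $z_\pm=e^{-\kappa_\pm\tau}$, and let $S_\pm$ be the Wald entropy of $J_\pm$. Then $S_\pm$ is a smooth function of $z_\pm$ at $z_\pm=0$, and for large $\tau$*

$$\frac{dI}{d\tau}=\Gamma_\infty+\sum_\pm\left(\frac{\kappa_\pm\tau}{2\pi}\,\frac{dS_\pm}{d\tau}+z_\pm\,G_\pm(z_\pm)\right),\tag{24}$$

*with $G_\pm$ smooth at zero. The terms labelled $-$ are present only if $J_-$ exists. The constant $\Gamma_\infty$ is the BRSSZ late-time rate. It does not depend on the shape or causal type of the sheets, or on $L_{\rm ct}$.*

*Proof.* Consider one joint and drop the label $\pm$. Moving the left sheet maps $(U,V)$ to $(U/z,zV)$. So the joint is given by

$$U=-a(V,y),\qquad V=-z\,b(zU,y).\tag{25}$$

By the implicit function theorem, the solution is smooth in $z$ near zero. At $z=0$ it has $V=0$ and $\partial_zV=-b\neq0$. The joints thus foliate the right sheet smoothly across the horizon, and $S$ is smooth in $z$.

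In the coordinates $(zU,V/z)$, which move with the left sheet, the same holds for that sheet. We use $\pm z$ as the parameter $\lambda$ near the horizon on both sheets, with the sign that makes $T$ point from the boundary toward the joint. We choose $l$ along the horizon generators at $z=0$.

*Sheets.* By (10) or (17), a sheet contributes the integral of a fixed smooth density up to the cut $z$, plus its corner terms. That integral is a smooth function of $z$.

*Joint.* The corner terms at the joint add up to

$$-\int\hat\Psi\,\ln\left|\tfrac12k_L\cdot k_R\right|d\sigma.$$

Let $(k^U,k^V,k^A)$ be the components of $k_L$ in the moving coordinates. They are smooth in $z$. At $z=0$ we have $k^U\ne0$, because $k_L$ is transverse to the horizon. In the fixed coordinates,

$$z\,k_L=(k^U,\;z^2k^V,\;z\,k^A).\tag{26}$$

At $z=0$ this is a nonzero multiple of the horizon generator $\partial_U$. Its product with the transverse null vector $k_R$ is then nonzero. Hence $k_L\cdot k_R$ equals $z^{-1}$ times a smooth nonvanishing function. The joint contributes

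$$\frac{\kappa\tau}{2\pi}\,S(z)+\text{a smooth function of }z.\tag{27}$$

*Bulk.* Let $\mathbf L$ be the Lagrangian form. The derivative of the bulk action is the outward flux of $-\chi\cdot\mathbf L$ through the two left sheets. In the moving coordinates, this is the integral of a fixed smooth form up to the cuts $z_\pm$. It has the form $\Phi_+(z_+)+\Phi_-(z_-)$ with $\Phi_\pm$ smooth. If the future sheets end on the cut-off, $\Phi_-$ is constant.

*Cut-offs.* By invariance, the GHY term near the singularity grows at a constant rate $c$. All remaining cut-off and corner terms are constant.

Adding these contributions and using $d/d\tau=-\kappa z\,d/dz$ gives (24), with

$$\Gamma_\infty=c+\Phi_+(0)+\Phi_-(0)+\sum_\pm\frac{\kappa_\pm S_\pm(0)}{2\pi}.\tag{28}$$

By Theorem 2(b) and (c), the last terms are the horizon contributions of the BRSSZ count. So (28) is their rate.

Finally, $\chi\cdot\mathbf L$ is closed, and it pulls back to zero on any hypersurface to which $\chi$ is tangent. The fluxes $\Phi_\pm(0)$, each computed with the Killing field of its own horizon, are therefore unchanged when the sheets are deformed with their ends on the cut-offs and horizons. The same argument within the cut-off surface applies to $c$. The entropies $S_\pm(0)$ do not depend on the cut, by Theorem 2(c). ∎

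Expanding (24) gives

$$\frac{dI}{d\tau}-\Gamma_\infty=\sum_\pm\big(C_\pm\tau+O(1)\big)\,e^{-\kappa_\pm\tau},\qquad C_\pm=-\frac{\kappa_\pm^2}{2\pi}\,S_\pm'(0).\tag{29}$$

The formula has the same form for both methods. The late-time rates agree even before the regulator is removed.

**Corollary.** *Consider Einstein gravity with matter obeying the null energy condition. Suppose that the four sheets are null and are converging where they leave the AdS cut-off. Then $C_+>0$, and $C_-<0$ when $J_-$ exists. The rate approaches $\Gamma_\infty$ from above if there is no future joint or if $\kappa_+<\kappa_-$. It approaches from below if $\kappa_-<\kappa_+$.*

*Proof.* Use an affine parameter that increases into the bulk. The Raychaudhuri equation and the null energy condition give $d\Theta/d\lambda\le0$. Hence $\Theta<0$ along each whole sheet, and the hypothesis $\Theta\neq0$ holds automatically. The area of the cuts decreases into the bulk at a nonzero rate.

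On a past sheet, $z_+$ increases into the bulk, so $S_+'(0)<0$. On a future sheet, $z_-$ decreases into the bulk, so $S_-'(0)>0$. The term in (29) with the smaller surface gravity dominates. ∎

When the approach is from above, any bound saturated by the late-time rate is violated at all sufficiently late times. For Schwarzschild-AdS, where $\Gamma_\infty=2M$, this is the violation of Lloyd's bound found in [9]. The corollary shows that the overshoot follows from the focusing of light sheets and does not rely on spherical symmetry. Since $C_\pm$ vary continuously with the sheets, the overshoot also occurs in the BRSSZ count of a patch with slightly non-null boundaries.

## IV. Conclusion

We have extended the late-time equivalence of the BRSSZ and LMPS methods to all times and to spacetimes without symmetry. Their difference is the Dirichlet functional $\Delta$ of (12), once the null action is completed by the two terms that the variational principle requires. On bifurcate Killing horizons no subtraction is needed, which explains the agreement found in [6]. On general null boundaries, the unsubtracted limit has a power divergence unless $E^{abcd}$ has the Einstein form. For stationary black holes, the entropy of the joints governs the approach to the late-time rate, and in Einstein gravity the null energy condition fixes the sign of each joint's contribution.

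We have assumed smooth boundary segments, so caustics and creases are not covered. When $P^{\lambda A}$ or $P^{AB}$ is nonzero, the null action can depend on the foliation of the segment, as the action of [5] already does. We have also used the boundary term of [4], which is linear in the extrinsic curvature. The nonlinear boundary term of Lovelock gravity needs a separate analysis.
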